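# Algorithmic Pricing via Opportunity Costs

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the *Bayesian unit-demand pricing problem*, a seller posts prices on $n$ items for a consumer who wants at most one of them and whose values for them are independent. Chawla, Hartline, and Kleinberg proved that giving every item the same virtual price earns a third of the optimal revenue. The factor was later improved to a half. The standard proof of that bound passes to an auction with $n$ bidders, converts payments into virtual valuations by Myerson's identity, applies a prophet inequality, and converts back.

We give a direct proof. Imagine that each sale costs the seller $c$, and price every item as if it were the only one on offer. Two elementary inequalities, proved from the definitions, show that this pricing earns half the revenue of every pricing and of Myerson's auction. One derivative identifies it with the pricing of Chawla, Hartline, and Kleinberg. The same two inequalities cover non-regular distributions and yield a deterministic polynomial-time algorithm.

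## 1 Introduction

Algorithmic pricing asks how a seller should price goods when consumers are free to choose among them (Guruswami et al., 2005). A basic case has one unit-demand consumer with independent values. The prices interact, because a discount on one item draws the consumer away from the others. Chawla, Hartline, and Kleinberg (2007), henceforth CHK, studied this problem by comparing it with a single-item auction.

**Definition 1 (Bayesian Unit-demand Pricing Problem (BUPP))**
*Given* $n$ items and one unit-demand consumer whose value for item $i$ is drawn independently from $F_i$, *find* item prices that maximize expected revenue.

**Definition 2 (Bayesian Single-item Auction Problem (BSAP))**
*Given* one item and $n$ bidders, where the value of bidder $i$ is drawn independently from $F_i$, *find* a truthful auction that maximizes expected revenue.

The main theorem of CHK (their Theorem 14) concerns regular distributions. Give all items a common virtual price, chosen so that a sale occurs with probability $1/2$, and raise that virtual price to zero if it is negative. The resulting pricing is a 3-approximation to the optimal pricing, and also to Myerson's (1981) optimal auction for BSAP. Their Theorem 35 extends this to non-regular distributions.

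Chawla, Hartline, Malec, and Sivan (2010) improved the factor to 2, and Jin and Lu (2024) showed that 2 is tight for uniform virtual prices. The argument of Chawla et al. (2010) is the simplest earlier proof we know; see also Hartline (2016) and the summary by Jin and Lu. It has four steps:

1. Every pricing is dominated by a truthful auction, and hence by Myerson's auction.
2. The revenue of Myerson's auction is its expected virtual surplus. This needs the payment identity and, without regularity, ironing.
3. A prophet inequality shows that a threshold rule collects half of that surplus.
4. The revenue of the pricing is at least that of sequential offers made in the worst order. A second use of the payment identity equates this with the virtual surplus of a threshold rule.

We show that steps 1, 2, and 4 can be dropped. Let $\Pi(c)$ be the total profit from selling each item separately at its best price when each sale costs $c$. We prove two inequalities.

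- No pricing, and no deterministic truthful auction, earns more than $c+\Pi(c)$.
- Those best prices, posted together, earn at least $(1-\chi)c+\chi\Pi(c)$, where $\chi$ is the probability of no sale.

At $\chi=1/2$ the second quantity is half the first. The two proofs together are about as long as a proof of step 3 alone, and they invoke no outside theorem. Virtual valuations are needed only to check that our prices are the ones CHK name.

The factor 2 is not new, and the ingredients have clear precedents. Splitting a reward into a threshold and an excess is Samuel-Cahn's (1984) method for the prophet inequality. The median threshold is hers, as is the fixed-point threshold that we imitate in Section 4. Counting the event that exactly one item is acceptable appears in her proof and in Lemma 8 of CHK. Reading a virtual price as a monopolist's marginal cost goes back to Bulow and Roberts (1989). Our upper bound is a Lagrangian form of the ex ante relaxation (Alaei, 2011), whose multipliers Chawla et al. (2022) also treat as production costs. Correa et al. (2019) show that posted pricing and prophet inequalities are equivalent in general. Our contribution is to run Samuel-Cahn's argument on the payments themselves, where it applies to the unit-demand consumer directly and makes the reductions unnecessary.

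Section 3.1 contains the whole proof of the main theorem. The later sections derive the other pricing guarantees of CHK from the same two inequalities: the i.i.d. case in Section 3.2, the non-regular case in Section 4, and the algorithm in Section 5.

## 2 Notation and preliminaries

The values $v_1,\dots,v_n$ are independent, and $v_i\sim F_i$ lies in a bounded range $[\ell_i,h_i]$ with $\ell_i\ge0$. (Section 3 also allows $h_i=\infty$, provided the prices it names are finite.) We write $q_i(t)=\Pr[v_i\ge t]$ and $y^+=\max(y,0)$, and $\mathbf v_{-i}$ denotes all values but the $i$th.

### Pricings and auctions

Facing prices $\mathbf p$, the consumer buys one item that maximizes $v_i-p_i$, unless this maximum is negative. Ties between items may be broken in any way. The expected revenue is $\mathcal R^{\mathbf p}$, and the probability of no sale is

$$\chi(\mathbf p)=\prod_i\bigl(1-q_i(p_i)\bigr).$$

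An *auction* here is deterministic and truthful. It selects at most one winner, who pays at most her bid. Losers pay nothing, and no bidder can gain by misreporting, whatever the others bid. Myerson's auction $\mathcal M$, ironed or not, has this form.

Let $\mathrm{OPT}$ be the supremum of expected revenue over all pricings **and** all auctions. A guarantee against $\mathrm{OPT}$ thus holds against both benchmarks of CHK: the optimal pricing and $\mathcal M$.

### Profit at a cost

**Definition 3** *For a cost $c\ge0$, let*

$$\pi_i(c)=\sup_{t\ge0}\,(t-c)\,q_i(t),\qquad \Pi(c)=\sum_i\pi_i(c).$$

*A pricing $\mathbf p$ is* $c$-optimal *if $(p_i-c)\,q_i(p_i)=\pi_i(c)$ for every $i$.*

Taking $t=c$ shows that $\pi_i(c)\ge0$.

### Virtual valuations and regularity

If $F_i$ has a positive density $f_i$ on its range, its *virtual valuation* is

$$\phi_i(t)=t-\frac{1-F_i(t)}{f_i(t)}.$$

The distribution is *regular* if $\phi_i$ is non-decreasing. In that case $r_i(\nu)=\phi_i^{-1}(\nu)$ denotes a point of $[\ell_i,h_i]$ at which $\phi_i$ *crosses* $\nu$, meaning that $\phi_i\le\nu$ to its left and $\phi_i\ge\nu$ to its right. Every solution of $\phi_i(t)=\nu$ is such a point. The definition also covers jumps and the ends of the range.

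The pricing $\mathbf r(\nu)=(r_1(\nu),\dots,r_n(\nu))$ has uniform virtual price $\nu$, and it is non-decreasing in $\nu$. Following CHK, $\nu_{1/2}$ is the level at which $\chi(\mathbf r(\nu_{1/2}))=1/2$. If some $\phi_i$ is flat at that level, the crossing points are chosen to give equality.

## 3 Pricing in the regular case

### 3.1 Proof of the main theorem

We bound $\mathrm{OPT}$ from above (Lemma 1) and the revenue of a $c$-optimal pricing from below (Lemma 2). Neither bound assumes regularity or a density. We then check that $\mathbf r(\nu)$ is $\nu$-optimal (Lemma 4).

**Lemma 1** *For every $c\ge0$, $\ \mathrm{OPT}\le c+\Pi(c)$.*

*Proof:* Take any pricing or auction, and let $Y_i$ be the payment for item $i$ or from bidder $i$. At most one $Y_i$ is nonzero, so

$$\sum_iY_i\le c+\sum_i(Y_i-c)^+.$$

Fix $\mathbf v_{-i}$. Then $Y_i$ has at most one nonzero value $t$, and takes it only when $v_i\ge t$. In a pricing, $t=p_i$. In an auction, all winning bids of bidder $i$ carry the same payment, since otherwise she would switch to a cheaper one, and this payment is at most her bid. By independence,

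$$\mathbf E\bigl[(Y_i-c)^+\mid\mathbf v_{-i}\bigr]\le(t-c)^+q_i(t)\le\pi_i(c).$$

Take expectations and sum over $i$. □

**Lemma 2** *Let $c\ge0$, and suppose that $(p_i-c)\,q_i(p_i)\ge0$ for all $i$. With $\chi=\chi(\mathbf p)$,*

$$\mathcal R^{\mathbf p}\ge(1-\chi)\,c+\chi\sum_i(p_i-c)\,q_i(p_i).$$

*Proof:* Let $s_i$ be the probability that item $i$ is sold, so that $\sum_is_i=1-\chi$. Item $i$ is sold whenever it is the only item whose value reaches its price. Hence

$$s_i\ge q_i(p_i)\prod_{j\ne i}\bigl(1-q_j(p_j)\bigr)\ge\chi\,q_i(p_i).$$

It follows that $(p_i-c)s_i\ge\chi\,(p_i-c)\,q_i(p_i)$. (If $p_i<c$, the hypothesis forces $q_i(p_i)=0$, and both sides vanish.) Substitute this into $\mathcal R^{\mathbf p}=c\sum_is_i+\sum_i(p_i-c)s_i$. □

For a $c$-optimal pricing, the sum in Lemma 2 is $\Pi(c)$. Subtracting half of the inequality in Lemma 1 gives the following.

**Corollary 3** *Every $c$-optimal pricing $\mathbf p$ satisfies*

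$$\mathcal R^{\mathbf p}-\tfrac12\,\mathrm{OPT}\ \ge\ \bigl(\chi(\mathbf p)-\tfrac12\bigr)\bigl(\Pi(c)-c\bigr).$$

**Lemma 4** *Under regularity, $\mathbf r(\nu)$ is $\nu$-optimal for every $\nu\ge0$.*

*Proof:* On $[\ell_i,h_i]$ the profit $(t-\nu)(1-F_i(t))$ is absolutely continuous, with derivative $f_i(t)\,(\nu-\phi_i(t))$ almost everywhere. It is therefore non-decreasing up to $r_i(\nu)$ and non-increasing afterwards. A price below $\ell_i$ earns less than $\ell_i$ does. A price above $h_i$ earns zero, as $h_i$ does. □

We can now prove the main theorem of CHK, with 2 in place of 3.

**Theorem 5** *Under regularity and with $\nu=\max(0,\nu_{1/2})$, the pricing $\mathbf p=\mathbf r(\nu)$ satisfies $\mathcal R^{\mathbf p}\ge\mathrm{OPT}/2$. In particular, it is a 2-approximation to the optimal pricing and to Myerson's auction.*

*Proof:* By Lemma 4, Corollary 3 applies with $c=\nu$. If $\nu_{1/2}\ge0$, then $\chi(\mathbf p)=1/2$ and the right-hand side is zero. Otherwise $c=0$ and $\chi(\mathbf p)\ge1/2$, so both of its factors are non-negative. □

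### 3.2 The i.i.d. case

Suppose the values share one regular distribution, with reserve function $r$. CHK let $\nu_{1/e}$ be the level whose price is accepted with probability $1/n$, and obtain a factor of 2.17 (their Theorem 20). Lemma 1 gives $e/(e-1)\approx1.58$, the constant known for sequential posted prices (Chawla et al., 2010).

**Theorem 6** *For i.i.d. regular values and $\nu=\max(0,\nu_{1/e})$, pricing every item at $p=r(\nu)$ earns at least $(1-1/e)\,\mathrm{OPT}$.*

*Proof:* Let $q=\Pr[v_1\ge p]$. Either $nq=1$, or $\nu=0$ and $nq\le1$. In both cases Lemmas 1 and 4 give $\mathrm{OPT}\le\nu+nq(p-\nu)=nqp$. The revenue is

$$p\bigl(1-(1-q)^n\bigr)\ge p\,(1-e^{-nq})\ge(1-1/e)\,nqp,$$

where the last step uses the concavity of $1-e^{-y}$ on $[0,1]$. □

## 4 The non-regular case

Without regularity there may be no $c$-optimal pricing with $\chi(\mathbf p)=1/2$. We can instead make the other factor in Corollary 3 vanish. This needs no ironing and allows atoms.

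**Theorem 7** *For arbitrary distributions $F_i$ there is a unique $c\ge0$ with $\Pi(c)=c$. A $c$-optimal pricing exists, and every such pricing earns at least $\mathrm{OPT}/2$.*

*Proof:* Each $\pi_i$ is a supremum of affine functions with slopes in $[-1,0]$, so $\Pi$ is continuous and non-increasing. It is non-negative and vanishes for $c\ge\max_ih_i$, so it has exactly one fixed point.

The profit $(t-c)q_i(t)$ is upper semicontinuous on the compact interval $[c,\max(c,h_i)]$ and non-positive outside it. Its supremum is therefore attained. Now apply Corollary 3. □

### The ironed prices of CHK

We also recover the guarantee for the particular prices in Theorem 35 of CHK. As they do, assume positive densities. Let $R_i(\alpha)=(1-\alpha)F_i^{-1}(\alpha)$, and let $\bar R_i$ be its least concave majorant on $[0,1]$. The *ironed virtual valuation* is $\bar\phi_i(t)=-\bar R_i'(F_i(t))$, using right derivatives. The points at which $\bar\phi_i$ crosses $\nu$ form an interval $[a_i(\nu),b_i(\nu)]$. Its ends are the rounded-down and rounded-up inverses of CHK.

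**Lemma 8** *For $\nu\ge0$, both $a_i(\nu)$ and $b_i(\nu)$ attain $\pi_i(\nu)$.*

*Proof:* Drop the index $i$. At cost $\nu$, the price $F^{-1}(\alpha)$ has profit $H(\alpha)=R(\alpha)-\nu(1-\alpha)$. The least concave majorant of $H$ is $\bar H(\alpha)=\bar R(\alpha)-\nu(1-\alpha)$, whose right derivative at $F(t)$ is $\nu-\bar\phi(t)$. So the maximizers of $\bar H$ form the interval $[F(a(\nu)),F(b(\nu))]$.

Since $H$ is continuous on $[0,1]$, each point on the graph of $\bar H$ is a convex combination of two points on the graph of $H$. Hence $\max\bar H=\max H$, and the interval above is the convex hull of the maximizers of $H$. Its ends therefore maximize $H$. Prices outside $[\ell,h]$ are no better, as in Lemma 4. □

CHK choose a level $\nu\ge0$ and two pricings $\mathbf p',\mathbf p''$ whose $i$th coordinates lie in $\{a_i(\nu),b_i(\nu)\}$. Their choice ensures that $\chi(\mathbf p'')\ge1/2$, and that either $\chi(\mathbf p')\le1/2$ or $\nu=0$.

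**Theorem 9** *Any two such pricings satisfy $\max\{\mathcal R^{\mathbf p'},\mathcal R^{\mathbf p''}\}\ge\mathrm{OPT}/2$.*

*Proof:* Both are $\nu$-optimal by Lemma 8. If $\Pi(\nu)\ge\nu$, apply Corollary 3 to $\mathbf p''$. Otherwise $\nu>0$, so $\chi(\mathbf p')\le1/2$, and we apply it to $\mathbf p'$. □

## 5 A polynomial-time algorithm

CHK give a randomized $(3+\epsilon)$-approximation for continuous regular distributions, and Chawla et al. (2010) also compute their prices by sampling. Theorem 7 suggests a deterministic procedure that needs no regularity.

**Definition 4 (Fixed-point pricing algorithm)** *The input is a finite list $L_i$ of prices for each item $i$, including one price above $h_i$. Let $\hat\pi_i(c)=\max_{t\in L_i}(t-c)\,q_i(t)$.*

1. *Find the $c\ge0$ with $\sum_i\hat\pi_i(c)=c$.*
2. *For each $i$, output a price $p_i\in L_i$ that attains $\hat\pi_i(c)$.*

Each $\hat\pi_i$ is non-negative and non-increasing, and is the upper envelope of $|L_i|$ lines. Step 1 therefore has a unique solution, which a scan of the breakpoints finds in polynomially many arithmetic operations. By Lemma 2 the output satisfies $\mathcal R^{\mathbf p}\ge(1-\chi)c+\chi c=c$.

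**Theorem 10** *With suitable lists, the algorithm gives:*

- *a 2-approximation to $\mathrm{OPT}$ for explicitly given discrete distributions;*
- *a $2(1+\epsilon)$-approximation to $\mathrm{OPT}$ for continuous distributions with $\ell_i>0$, using at most $2+\log_{1+\epsilon}(h_i/\ell_i)$ evaluations of each $F_i$.*

*Proof:* In the discrete case, let $L_i$ be the support of $F_i$ together with $h_i+1$. Rounding a price up to the next support point does not change $q_i$, so $\hat\pi_i=\pi_i$. Lemma 1 gives $\mathrm{OPT}\le2c$.

In the continuous case, let $L_i$ contain $\ell_i(1+\epsilon)^k$ for $k=0,1,\dots$, up to the first term above $h_i$. For $t\in[\ell_i,h_i]$, choose $s\in L_i$ with $s\le t\le(1+\epsilon)s$. Then

$$\bigl(t-(1+\epsilon)c\bigr)\,q_i(t)\le(1+\epsilon)\,(s-c)^+q_i(s)\le(1+\epsilon)\,\hat\pi_i(c).$$

Prices outside the range are no better, so $\Pi\bigl((1+\epsilon)c\bigr)\le(1+\epsilon)c$. Lemma 1 at cost $(1+\epsilon)c$ gives $\mathrm{OPT}\le2(1+\epsilon)c$. □

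## 6 Conclusions

The guarantee for uniform virtual prices rests on two facts. Any sale brings in at most $c$ plus an excess, and the expected excess from each item is at most its stand-alone profit at cost $c$. Stand-alone optimal prices collect $c$ whenever there is a sale, and retain at least a $\chi$ fraction of those profits.

The proof of Lemma 1 does not extend to menus of lotteries, where fixing $\mathbf v_{-i}$ no longer fixes a single payment. Against such menus, Jin and Lu (2024) prove a factor of 3 for uniform ironed virtual prices by a much longer argument. It would be interesting to know whether their bound also has a short proof in terms of costs and profits.
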